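\documentclass[reqno, 12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}

\title[Brauer groups of affine diagonal cubic surfaces]
{A short computation of the Brauer group of affine diagonal cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

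\begin{document}

\begin{abstract}
Lyczak, Mitankin and Uppal determined the Brauer group of every affine diagonal cubic surface over $\QQ$. We give a short proof of their theorem, using no machine computation and no tables of elliptic curves. The group is bounded by counting points on the Fermat cubic over $\mathbb{F}_2$ and $\mathbb{F}_5$. The transcendental class is read off from a symmetric $3 \times 3$ matrix, which gives one formula for it in all cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the reciprocity laws that constrain the representation of an integer by a diagonal ternary cubic form. The best known instance is the problem of sums of three cubes, where Cassels \cite{Cas85} found such a constraint on the representations of $3$. Colliot-Th\'el\`ene and Wittenberg \cite{CTW12} proved that constraints of this type never prevent an integer from being a sum of three cubes. For other diagonal forms they can rule out all representations, as Lyczak, Mitankin and Uppal \cite{LMU26} discovered.

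Given $a_0, a_1, a_2, a_3 \in \QQ^\ast$, consider the affine surface
\[
U: \quad a_1u_1^3 + a_2u_2^3 + a_3u_3^3 = a_0
\]
over $\QQ$, and let $X \subset \PP^3_\QQ$ be its closure. The constraints in question make up the integral Brauer--Manin obstruction of Colliot-Th\'el\`ene and Xu \cite{CTX09}. They are indexed by the Brauer group $\Br U$, so to know them all one has to compute this group.

\subsection*{Main results}
The Brauer group of $X$ is known from the work of Colliot-Th\'el\`ene, Kanevsky and Sansuc \cite{CTKS87}. Our aim is a short proof of the main theorem of \cite{LMU26}, which expresses $\Br U$ in terms of it.

\begin{theorem}[{\cite[Thm.~1.1]{LMU26}}]
\label{thm:main}
For all $a_0, a_1, a_2, a_3 \in \QQ^\ast$, restriction identifies $\Br X$ with the algebraic Brauer group $\Br_1 U$, and
\[
\Br U =
\begin{cases}
\Br X \oplus \ZZ/2\ZZ & \text{if } a_1a_2a_3 \in 2\QQ^{\ast 3},\\
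\Br X & \text{otherwise}.
\end{cases}
\]
\end{theorem}

The proof also shows that if $a_1a_2a_3 = 2\theta^3$ with $\theta \in \QQ$, then the summand $\ZZ/2\ZZ$ can be taken to be generated by the quaternion algebra
\begin{equation}
\label{eqn:A}
\sA = \left(a_0a_1u_1,\ \theta^2u_3^2 - a_1a_2u_1u_2\right).
\end{equation}
A generator was given in \cite[Prop.~3.4]{CTW12} for $(a_1, a_2, a_3) = (1, 1, 2)$, and in \cite[\S3.5]{LMU26}, as a corestriction, for $a_1 = 1$.

The proof in \cite{LMU26} has four separate parts. The algebraic Brauer group is found by a computational enumeration of subgroups of the Weyl group $W(E_6)$ and their cohomology. The order of a transcendental class is bounded using the classification of isogeny-torsion graphs over $\QQ$. Classes of order $3$ are excluded by factoring ninth division polynomials. Finally, the class of order $2$ is shown to exist by means of \cite[Lem.~5.4]{CTW12} and a spectral sequence.

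We replace the first three parts by one argument. A class of order $n$ in $\Br U/\Br X$ defines a cyclic cover $E$ of the curve at infinity. Over the field generated by the real cube roots of the $a_i$, this cover splits above three collinear flexes. It follows that $E$ is geometrically connected, which settles the algebraic part. It also follows that $E$ carries a group of $3n$ points over that field, and reduction at $2$ and $5$ gives $3n \mid 6$. The case $n = 2$, including the existence of the class, is then decided by two polynomial identities.

The counting results \cite[Thms.~1.2--1.4]{LMU26} take Theorem~\ref{thm:main} as an input, and we do not revisit them.

\subsection*{Brauer groups of log K3 surfaces}
The closest earlier work, besides \cite{LMU26}, is \cite[\S3]{CTW12}, which treats the forms $u_1^3 + u_2^3 + u_3^3$ and $u_1^3 + u_2^3 + 2u_3^3$. We borrow three ideas from it, all of which also appear in \cite{LMU26}: a residue vanishes where a line meets the boundary, a non-Galois cubic extension kills no character, and a split cover yields torsion points on an isogenous curve. Both papers then list the isogenous curves. We avoid the list by counting points modulo primes $p \equiv 2 \bmod 3$. This is the textbook way to bound torsion on a Mordell curve, and it is unaffected by isogenies and by adjoining real cube roots.

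The matrix behind \eqref{eqn:A} is an instance of Hesse's representation of a plane cubic as a Hessian. See \cite[\S3.2, \S4.1]{Dol12} for this and for its link with $2$-torsion, and \cite{II14} for symmetric determinantal representations over $\QQ$. The relation between conic bundles and Brauer classes with a given double cover as residue goes back to Artin and Mumford \cite{AM72}. Kresch and Tschinkel \cite{KT07} applied quaternion algebras ramified along a plane cubic to integral points.

Brauer groups of other complements of anticanonical curves are studied in \cite{JS17}, \cite{BL19} and \cite{Alf25}. Alessandr\`i and He \cite{AH26} have recently carried the strategy of \cite{LMU26} over to a family of del Pezzo surfaces of degree $2$.

\subsection*{Outline of the paper}
Section~\ref{sec:background} states the standard facts that we use. Theorem~\ref{thm:main} is proved in section~\ref{sec:brauer}. Section~\ref{sec:examples}, which is independent of the others, verifies directly that a family found in \cite{LMU26} fails the integral Hasse principle.

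\subsection*{Notation}
We use coordinates $x_0, \dots, x_3$ on $\PP^3$ with $u_i = x_i/x_0$. Thus $U = X \setminus D$, where $D$ is the smooth plane cubic
\[
D: \quad x_0 = 0, \quad a_1x_1^3 + a_2x_2^3 + a_3x_3^3 = 0.
\]
For a variety $V$ over $\QQ$ we write $V_F$ for its base change to a field $F$, and $\bar V$ for $V_{\bar\QQ}$. All cohomology is \'etale. We put $\Br V = \HH^2(V, \mathbb{G}_m)$ and $\Br_1 V = \ker(\Br V \to \Br \bar V)$.

\section{Residues and reduction}
\label{sec:background}

\subsection{Residues}
The group $\Br U$ embeds in $\Br \QQ(U)$, and Grothendieck's purity theorem gives an exact sequence
\begin{equation}
\label{eqn:purity}
0 \longrightarrow \Br X \longrightarrow \Br U \stackrel{\partial}{\longrightarrow} \HH^1(D, \QQ/\ZZ),
\end{equation}
compatible with extensions $F/\QQ$ of the ground field \cite[\S3.7]{CTS21}. We write $\bar\partial$ for the composition of $\partial$ with the map to $\HH^1(\bar D, \QQ/\ZZ)$. We need the following facts.
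\begin{enumerate}
\item[(R1)] If a smooth curve $C \subset X_F$ meets $D_F$ transversally at $P$, and $\sB \in \Br U_F$, then the residue of $\sB|_{C \cap U_F}$ at $P$ is the value of $\partial\sB$ at $P$ \cite[\S3.7]{CTS21}.
\item[(R2)] If $g \in \QQ(U)^\ast$ has odd valuation along $D$ and $f \in \QQ(U)^\ast$ has valuation zero, then the residue of the quaternion algebra $(g, f)$ at the generic point of $D$ is the square class of $f|_D$ \cite[Ex.~7.1.5, Prop.~7.5.1]{GS06}.
\item[(R3)] We have $\Br \AA^1_F = \Br F$, and $\Br \bar X = 0$ because $\bar X$ is smooth, projective and rational \cite[Ch.~6]{CTS21}.
\end{enumerate}

\subsection{Reduction of elliptic curves}
Let $F$ be a finite extension of $\Qp$ with residue field $\kappa$. Let $E \to E'$ be an isogeny of elliptic curves over $F$, and suppose that $E'$ has good reduction $\widetilde{E}'$. Then $E$ also has good reduction \cite[Cor.~VII.7.2]{Sil09}. The two reductions are isogenous \cite[\S7.3, Prop.~6]{BLR90}, so they have equally many $\kappa$-points \cite[Exer.~5.4(a)]{Sil09}. Reduction is injective on torsion of order prime to $p$ \cite[Prop.~VII.3.1]{Sil09}. Hence:
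\begin{enumerate}
\item[(R4)] For every finite subgroup $G \subseteq E(F)$, the prime-to-$p$ part of $\#G$ divides $\#\widetilde{E}'(\kappa)$.
\end{enumerate}

\section{The Brauer group of an affine diagonal cubic surface}
\label{sec:brauer}

Let $\alpha_i$ be the real cube root of $a_i$ and put $K = \QQ(\alpha_0, \dots, \alpha_3)$. Adjoining the $\alpha_i$ one at a time and omitting trivial steps gives a tower
\begin{equation}
\label{eqn:tower}
\QQ = K_0 \subset \dots \subset K_r = K \subset \RR, \qquad K_j \cong K_{j-1}[t]/(t^3 - b_j), \quad b_j \in \QQ^\ast.
\end{equation}
In the coordinates $y_i = \alpha_ix_i$ the surface $X_K$ is $y_1^3 + y_2^3 + y_3^3 = y_0^3$, and $D_K$ is the Fermat cubic $y_1^3 + y_2^3 + y_3^3 = 0$. The points
\[
P_1 = (0:1:-1), \qquad P_2 = (1:0:-1), \qquad P_3 = (1:-1:0)
\]
are collinear flexes of $D_K$. With $P_1$ as origin they form a subgroup of $D(K)$ of order $3$.

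Fix $\sB \in \Br U$ and let $n$ be its order modulo $\Br X$. By \eqref{eqn:purity} the residue $\partial\sB$ is a character of order $n$ of the fundamental group of $D$. Its kernel defines a connected \'etale Galois cover
\[
\psi \colon E \longrightarrow D
\]
over $\QQ$ with group $\ZZ/n\ZZ$. The argument for the next lemma is that of \cite[Prop.~3.1]{CTW12}.

\begin{lemma}
\label{lem:split}
The fibre of $\psi$ above each $P_i$ consists of $n$ points defined over $K$.
\end{lemma}

\begin{proof}
Let $\{i, j, k\} = \{1, 2, 3\}$. The line $y_i - y_0 = y_j + y_k = 0$ lies on $X_K$ and meets the hyperplane $y_0 = 0$ transversally at $P_i$. Its intersection with $U_K$ is an affine line, on which $\sB$ is constant by (R3). By (R1) the value of $\partial\sB$ at $P_i$ is zero in $\HH^1(K, \QQ/\ZZ)$, which is the assertion.
\end{proof}

\subsection{Algebraic Brauer group}

\begin{proposition}
\label{prop:algebraic}
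The curve $E$ is geometrically connected. Consequently
\[
\Br X = \Br_1 U = \ker \bar\partial.
\]
\end{proposition}

\begin{proof}
The group $\ZZ/n\ZZ$ acts on the field of constants $L = \HH^0(E, \sO_E)$ with fixed field $\HH^0(D, \sO_D) = \QQ$, so $L/\QQ$ is Galois. A $K$-point of $E$, provided by Lemma~\ref{lem:split}, embeds $L$ in $K$. Take $j$ minimal with $L \subseteq K_j$. If $j > 0$, then $K_j = LK_{j-1}$ because $[K_j : K_{j-1}]$ is prime. Thus $K_j/K_{j-1}$ is Galois, and $K_j$ contains all three cube roots of $b_j$. This is impossible in $\RR$. Hence $L = \QQ$, that is, $\bar E$ is connected.

In other words $\bar\partial\sB$ still has order $n$. As $\sB$ was arbitrary, $\ker\bar\partial = \Br X$. Finally, $\Br X \subseteq \Br_1 U \subseteq \ker\bar\partial$, by (R3) and the compatibility of \eqref{eqn:purity} with base change.
\end{proof}

\subsection{Transcendental Brauer group}

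\begin{proposition}
\label{prop:exponent}
The group $\Br U/\Br X$ is killed by $2$.
\end{proposition}

\begin{proof}
Being a geometrically connected \'etale cover of $D$, the curve $E$ has genus one. Choose a $K$-point above $P_1$ as origin, so that $E_K \to D_K$ is an isogeny. By Lemma~\ref{lem:split}, the set $\psi^{-1}\{P_1, P_2, P_3\}$ is a subgroup of $E(K)$ of order $3n$.

Let $p \in \{2, 5\}$. Cubing is bijective on $\Zp^\ast$, so every rational number is a cube in $F = \Qp(\sqrt[3]{p})$. By \eqref{eqn:tower} we can therefore embed $K$ in $F$. The residue field of $F$ is $\Fp$, over which the Fermat cubic is smooth. It has $p + 1$ points there, since cubing the coordinates maps them bijectively to the $\Fp$-points of a line. By (R4), the prime-to-$p$ part of $3n$ divides $p + 1$.

For $p = 2$ this says that $n$ is a power of $2$. For $p = 5$ it then says that $3n \mid 6$.
\end{proof}

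\subsection{Double covers of diagonal cubic curves}
As $D$ has genus one, the $2$-torsion subgroup $\HH^1(\bar D, \ZZ/2\ZZ)$ of $\HH^1(\bar D, \QQ/\ZZ)$ has order $4$. Kummer theory identifies it, as a Galois module, with the group of square classes of functions on $\bar D$ all of whose zeros and poles have even order. Let $\Theta \subset \bar\QQ$ be the set of the three roots of $2\theta^3 = a_1a_2a_3$, and for $\theta \in \Theta$ put
\[
q_\theta = \theta^2x_3^2 - a_1a_2x_1x_2, \qquad f_\theta = q_\theta/x_1^2.
\]

\begin{lemma}
\label{lem:covers}
The map $\theta \mapsto [f_\theta]$ is a Galois equivariant bijection from $\Theta$ to the set of non-zero elements of $\HH^1(\bar D, \ZZ/2\ZZ)$.
\end{lemma}

\begin{proof}
On $\bar D$ we have
\begin{equation}
\label{eqn:product}
\prod_{\theta \in \Theta} q_\theta
= \frac{(a_1a_2)^2}{4}\left((a_3x_3^3)^2 - 4a_1a_2x_1^3x_2^3\right)
= \frac{(a_1a_2)^2}{4}\left(a_1x_1^3 - a_2x_2^3\right)^2.
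\end{equation}
A common zero of two of the $q_\theta$ satisfies $x_3 = x_1x_2 = 0$, so it does not lie on $\bar D$. Hence each $q_\theta$ vanishes to even order at every point of $\bar D$, and $[f_\theta] \in \HH^1(\bar D, \ZZ/2\ZZ)$.

Suppose that $f_\theta = h^2$ on $\bar D$. The poles of $h$ are bounded by the line section $x_1 = 0$, so by Riemann--Roch $h = \ell/x_1$ for a linear form $\ell$ in $x_1, x_2, x_3$. The quadratic form $q_\theta - \ell^2$ then vanishes on an irreducible cubic, so it is zero. This is absurd, as $q_\theta$ has rank $3$.

The three classes $[f_\theta]$ are therefore non-zero, and their sum is zero by \eqref{eqn:product}. If two were equal the third would vanish, so they are distinct. Equivariance is clear from the formula for $f_\theta$.
\end{proof}

\subsection{An explicit generator}

\begin{proposition}
\label{prop:generator}
Suppose that $\theta \in \Theta$ is rational. Then the class $\sA$ in \eqref{eqn:A} lies in $\Br U$, and $\bar\partial\sA = [f_\theta]$.
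\end{proposition}

\begin{proof}
On $U$ the symmetric matrix
\[
M = \begin{pmatrix}
-a_1u_1 & \theta u_3 & \theta u_2\\
\theta u_3 & -a_2u_2 & \theta u_1\\
\theta u_2 & \theta u_1 & -a_3u_3
\end{pmatrix}
\]
has determinant
\[
\theta^2(a_1u_1^3 + a_2u_2^3 + a_3u_3^3) + (2\theta^3 - a_1a_2a_3)u_1u_2u_3 = \theta^2a_0.
\]
Since this is a unit, $M$ defines a smooth conic over $U$, and hence a class in $\Br U$. The leading principal minors of $M$ are
\[
m_1 = -a_1u_1, \qquad m_2 = a_1a_2u_1u_2 - \theta^2u_3^2, \qquad m_3 = \theta^2a_0.
\]
Over $\QQ(U)$ the form $M$ thus diagonalises as $\langle m_1, m_1m_2, m_2m_3\rangle$. Scaling by $-m_1m_2$ turns this into $\langle -m_2, -1, -m_1m_3\rangle$. So the class of the conic is $(-m_1m_3, -m_2) = \sA$.

Dividing the second entry by $u_1^2$ gives $\sA = (a_0a_1u_1, f_\theta)$. Along $D$ the function $u_1$ has a simple pole and $f_\theta$ has valuation zero, so (R2) yields the residue.
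\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition~\ref{prop:algebraic} we have $\Br_1 U = \Br X$. By Propositions~\ref{prop:algebraic} and \ref{prop:exponent}, the map $\bar\partial$ embeds $\Br U/\Br X$ in the Galois invariants of $\HH^1(\bar D, \ZZ/2\ZZ)$. By Lemma~\ref{lem:covers}, the non-zero invariants correspond to the elements of $\Theta \cap \QQ$.

If $a_1a_2a_3 \notin 2\QQ^{\ast 3}$ there are none, and $\Br U = \Br X$. Otherwise there is exactly one, and by Proposition~\ref{prop:generator} it is the image of $\sA \in \Br U$. Since $2\sA = 0$, we obtain $\Br U = \Br X \oplus \langle\sA\rangle$ with $\langle\sA\rangle \cong \ZZ/2\ZZ$. \qed

\section{Examples of Hasse failures}
\label{sec:examples}

The family below is taken from \cite[\S6]{LMU26}, where it is treated by evaluating local invariants. We recast that argument as one application of cubic reciprocity, in the manner of \cite{Cas85}. One member of the family is $(a, b) = (17, 11)$.

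\begin{proposition}
Let $a \equiv 8$ and $b \equiv 2 \bmod 9$ be coprime positive integers, all of whose prime factors are $5 \bmod 6$. Then
\[
au_1^3 + au_2^3 - 2bu_3^3 = b
\]
is soluble in $\QQ$ and in every $\Zp$, but not in $\ZZ$.
\end{proposition}

\begin{proof}
The surface $X$ contains $(0:1:-1:0)$. A smooth cubic surface with a rational point is unirational \cite[Thm.~1]{Kol02}, so $U(\QQ) \neq \emptyset$. The points
\[
\left(\sqrt[3]{b/a}, 0, 0\right), \qquad \left(\sqrt[3]{1 + b/a}, -1, 0\right), \qquad \left(0, 0, \sqrt[3]{-1/2}\right)
\]
are solutions in $\Zp$ for $p = 2$, for $p = 3$ and for $p \equiv 5 \bmod 6$, respectively. If $p \equiv 1 \bmod 3$, each term on the left of the equation takes $(p + 2)/3$ values modulo $p$. The Cauchy--Davenport inequality $\#(S + T) \ge \min(p, \#S + \#T - 1)$ shows that their sum takes all values. A solution modulo $p$ is non-zero, hence smooth, and lifts to $\Zp$.

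Now suppose that $a(u_1^3 + u_2^3) = b(1 + 2u_3^3)$ in integers. Exactly one of $u_1, u_2$ is even. Modulo $9$ the sum $u_1^3 + u_2^3$ is $3$ or $\pm 2$, and as cubes are $0$ or $\pm 1$ this forces $u_1 \equiv u_2 \equiv \pm 1 \bmod 3$. Let $\omega$ be a primitive cube root of unity and put $\gamma = \omega u_1 + \omega^2u_2 \in \ZZ[\omega]$. Then $\gamma \equiv \pm 1 \bmod 3$, and $\gamma \equiv \omega$ or $\omega^2 \bmod 2$. The cubic residue symbol is symmetric on coprime elements that are $\pm 1 \bmod 3$ \cite[Ch.~9]{IR90}, so
\[
\left(\frac{2}{\gamma}\right)_3 = \left(\frac{\gamma}{2}\right)_3 \in \{\omega, \omega^2\}.
\]
On the other hand $\gamma$ divides $u_1^3 + u_2^3$. So each prime $\pi \mid \gamma$ either divides $1 + 2u_3^3$, or divides $b$ and lies over a prime $p \equiv 2 \bmod 3$. In both cases $2$ is a cube modulo $\pi$. The left-hand symbol is therefore $1$, a contradiction.
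\end{proof}

\end{document}
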